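\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\eps{\epsilon}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\LL{\mathcal{L}}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[A Miura transform for quadratic NLS]{Sharp well-posedness for a quadratic non-linear Schr\"odinger equation via a Miura transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bejenaru and Tao that $s=-1$ is the lowest Sobolev regularity at which
$$ iu_t+u_{xx}=u^2 $$
is locally well-posed on the line. The substitution $u=\phi_x+\phi+\frac12\phi^2$ turns the problem in $H^{-1}(\R)$ into a problem in $L^2(\R)$ with no loss of derivatives, which is solved by H\"older's inequality and the $L^4_tL^\infty_x$ Strichartz estimate. No $X^{s,b}$ spaces or frequency decompositions are used. The same substitution shows that below $H^{-1}(\R)$ the solution map is discontinuous at every point.
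\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{nls}
\begin{split}
iu_t+u_{xx}&=u^2,\\
u(0)&=f\in H^s_x(\R),
\end{split}
\end{equation}
for a complex-valued function $u$ on $[0,T]\times\R$. We use the unitary Fourier transform and set $\|f\|_{H^s_x}:=\|\langle\xi\rangle^s\hat f\|_{L^2}$, with $\langle\xi\rangle:=(1+\xi^2)^{1/2}$. Spacetime norms are taken over $[0,T]\times\R$ unless another domain is shown, and $\|\cdot\|_p$ is the $L^p_x(\R)$ norm.

For $s\geq0$, local well-posedness follows from Strichartz estimates, as in Tsutsumi \cite{tsutsumi}. Kenig, Ponce and Vega \cite{kpv} reached $s>-3/4$ with a bilinear $X^{s,b}$ estimate, which fails for $s\leq-3/4$ \cite{kpv}, \cite{ntt}. Bejenaru and Tao \cite{bt} then showed that the true threshold is $s=-1$, endpoint included. They iterate in a weighted sum of a Besov-type $X^{s,b}$ space and a second space adapted to large modulations. Most of their work goes into a bilinear estimate for this space, proved by cases according to the frequencies and modulations involved.

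Kishimoto \cite{kish-bar}, \cite{kish-remark} revisited this construction and extended the result to the non-linearity $\overline u^2$, again using modified $X^{s,b}$ spaces. Oh and Stefanov \cite{os} gave a different proof for $s>-1$, which combines a normal form in the sense of Shatah \cite{shatah} with bilinear and trilinear estimates in the usual $X^{s,b}$ spaces. Recently Correia and Deiga \cite{cd} treated a related quadratic system, up to endpoints, with the infinite normal form and gauge transform method of \cite{ccr}.

Our purpose is to prove the full result of \cite{bt} with only the tools of the $L^2$ theory. Write
$$ B_r:=\{f\in H^{-1}_x(\R):\|f\|_{H^{-1}_x}<r\}. $$

\begin{theorem}[Local well-posedness in $H^{-1}_x$]\label{lwp}
There is an absolute constant $r_0>0$ with the following property. Let $r>0$ and
\begin{equation}\label{time}
T:=\min\big((r_0/r)^{4/3},(r_0/r)^4\big).
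\end{equation}
Then there is a Lipschitz map $f\mapsto u[f]$ from $B_r$ to $C^0_tH^{-1}_x$, with $u[f](0)=f$, such that:
\begin{itemize}
\item[(i)] For every $s\geq-1$, the map is locally Lipschitz from $B_r\cap H^s_x$, with the $H^s_x$ norm, to $C^0_tH^s_x$.
\item[(ii)] If $f\in B_r\cap H^3_x$, then $u[f]$ is a classical solution of \eqref{nls}, of class $C^0_tH^3_x\cap C^1_tH^1_x$.
\end{itemize}
\end{theorem}

Two solutions $u,v$ of the class in (ii) satisfy
$$ \partial_t\|u-v\|_2^2\leq2\|u+v\|_\infty\|u-v\|_2^2, $$
so classical solutions are unique. Hence $u[\cdot]$ is the only continuous extension of the classical solution map, and it agrees with the map of \cite{bt}.

The value of $T$ needs a comment. The statement in the arXiv version of \cite{bt} contains the parenthetical formula $T=\max(1,cr^{-1/2})$. For $r\leq r_0$ the time \eqref{time} is at least this large, with $c=r_0^{1/2}$. For large $r$ the printed formula is a misprint. The rescaling in \cite[Section 2]{bt} gives $T\sim r^{-4}$, as here, and we show in Section \ref{life-sec} that this cannot be improved.

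\begin{theorem}[Ill-posedness below $H^{-1}_x$]\label{ill}
Let $r$, $T$ and $u[\cdot]$ be as in Theorem \ref{lwp}, and let $s<-1$ and $s'\in\R$. For every $f\in B_r$ there are $f_N\in B_r$ such that $\|f_N-f\|_{H^s_x}\to0$ but
$$ \liminf_{N\to\infty}\ \sup_{0\leq t\leq T'}\|u[f_N](t)-u[f](t)\|_{H^{s'}_x}>0
\quad\hbox{for all }0<T'\leq T. $$
\end{theorem}

Here a norm is allowed to be infinite. Theorem \ref{ill} contains the ill-posedness theorem of \cite{bt}. For data that are not confined to $B_r$, norm inflation is also known; see Iwabuchi and Ogawa \cite{io} and Okamoto \cite{okamoto}.

Both theorems come from the substitution
\begin{equation}\label{miura}
u=M(\phi):=\phi_x+\phi+\tfrac12\phi^2.
\end{equation}
If one writes $u\in H^{-1}_x$ as $\phi_x+\phi$ with $\phi\in L^2_x$, then the worst part of $u^2$ is $\phi_x^2$. The Schr\"odinger operator applied to $\frac12\phi^2$ produces exactly this term, so it cancels. Every other term of $M(\phi)^2$ that contains $\phi_x$ is a total derivative, and we gain one derivative when we solve for $\phi_t$. Thus $\phi$ obeys an equation whose non-linearity can be estimated like $\phi^2+\phi^3$.

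Up to normalization, \eqref{miura} is Gardner's form of the Miura transform for the KdV equation \cite{miura}, \cite{mgk}. Such maps have been used to gain a derivative in the low regularity theory of KdV, for instance by Christ, Colliander and Tao \cite{cct} and by Buckmaster and Koch \cite{bk}. The cancellation of $\phi_x^2$ is a physical space version of the normal form of Oh and Stefanov \cite{os}, which is the closest earlier approach to \eqref{nls}. They apply the quadratic correction to the free evolution of the data, whereas we apply it to the unknown. We have not found the resulting identity (Lemma \ref{identity}) in the literature.

We derive the equation for $\phi$ in Section \ref{reduce-sec} and set up the fixed point argument in Section \ref{abstract-sec}. Theorems \ref{lwp} and \ref{ill} are proved in Sections \ref{lwp-sec} and \ref{ill-sec}. The only result on dispersive equations that we quote is the Strichartz estimate
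\begin{equation}\label{strichartz}
\|e^{it\partial_{xx}}g\|_{L^4_tL^\infty_x(\R\times\R)}\leq A\|g\|_2\quad\hbox{for all }g\in L^2_x(\R),
\end{equation}
where $A\geq1$ is an absolute constant; see for instance \cite{kt}. We take
$$ r_0:=\frac1{48A^2}. $$

\section{Reduction to an equation in $L^2$}\label{reduce-sec}

As in \cite{bt}, we begin by rescaling. For $\lambda\geq1$ the function $f^{(\lambda)}(x):=\lambda^{-2}f(x/\lambda)$ satisfies
$$ \|f^{(\lambda)}\|_{H^{-1}_x}^2=\frac1\lambda\int_\R\frac{|\hat f(\xi)|^2}{\lambda^2+\xi^2}\,d\xi\leq\frac1\lambda\|f\|_{H^{-1}_x}^2. $$
If $r>r_0$, we take $\lambda:=(r/r_0)^2$, so that $f^{(\lambda)}\in B_{r_0}$ for $f\in B_r$, and define
$$ u[f](t,x):=\lambda^2u[f^{(\lambda)}](\lambda^2t,\lambda x),\qquad 0\leq t\leq\lambda^{-2}=(r_0/r)^4. $$
This scaling preserves the equation and is an isomorphism of each Sobolev space. So it is enough to prove Theorem \ref{lwp} when
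\begin{equation}\label{small}
r\leq r_0,\qquad T=(r_0/r)^{4/3}\geq1.
\end{equation}

Let $\LL:=i\partial_t+\partial_{xx}$ and $D:=1+\partial_x$. The operator $D$ is an isometry from $H^{s+1}_x$ onto $H^s_x$ for every $s$, and $\partial_xD^{-1}$ has norm one on $L^2_x$. Also $D^{-1}$ is convolution with $e^{-x}1_{x>0}$, which has $L^2$ norm less than one. By the Young and Cauchy--Schwarz inequalities, the bilinear operator $Q(\phi,\psi):=D^{-1}(\phi\psi)$ therefore obeys
\begin{equation}\label{Q}
\|Q(\phi,\psi)\|_2=\|\phi\psi\|_{H^{-1}_x}\leq\|\phi\|_2\|\psi\|_2.
\end{equation}
In particular, the map
\begin{equation}\label{MQ}
M(\phi)=D\big(\phi+\tfrac12Q(\phi,\phi)\big)
\end{equation}
takes $L^2_x$ to $H^{-1}_x$ and is Lipschitz on bounded sets.

\begin{lemma}[Miura identity]\label{identity}
Let $\phi\in C^0_tH^4_x\cap C^1_tL^2_x$ and $u:=M(\phi)$. Then $u\in C^0_tH^3_x\cap C^1_tH^{-1}_x$, and
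$$ \LL u-u^2=(D+\phi)(\LL\phi-\phi^2)-\tfrac13(\phi^3)_x-\tfrac14\phi^4. $$
\end{lemma}

\begin{proof}
The regularity of $u$ is clear from the product rule. The product rule and the expansion of the square also give
\begin{align*}
\LL u&=\phi_x^2+(D+\phi)\LL\phi,\\
u^2&=\phi_x^2+\big(2\phi\phi_x+\phi^2+\phi^3\big)+\phi^2\phi_x+\tfrac14\phi^4.
\end{align*}
The expression in large parentheses is $(D+\phi)(\phi^2)$. Now subtract.
\end{proof}

We therefore want $\phi$ to solve $\LL\phi=F(\phi)$, where formally
$$ F(\phi)=\phi^2+(D+\phi)^{-1}\big(\tfrac13\partial_x+\tfrac14\phi\big)\phi^3. $$
We define $F$ by expanding the inverse in a Neumann series. For $\phi_j\in L^2_x\cap L^\infty_x$, let $F_n=F_n(\phi_1,\ldots,\phi_n)$ be the $n$-linear expressions
\begin{align*}
F_2&:=\phi_1\phi_2, & F_3&:=\tfrac13\partial_xD^{-1}(\phi_1\phi_2\phi_3),\\
F_4&:=Q\big(\phi_4,\tfrac14\phi_1\phi_2\phi_3-F_3\big), & F_n&:=-Q(\phi_n,F_{n-1})\quad(n\geq5).
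\end{align*}
From \eqref{Q} and $\frac14+\frac13<1$ we obtain
\begin{equation}\label{Fn}
\|F_2\|_2\leq\|\phi_1\|_\infty\|\phi_2\|_2,\qquad
\|F_n\|_2\leq\|\phi_1\|_\infty\|\phi_2\|_\infty\prod_{j=3}^n\|\phi_j\|_2\quad(n\geq3).
\end{equation}
So if $\phi\in L^2_x\cap L^\infty_x$ and $\|\phi\|_2<1$, the series
$$ F(\phi):=\sum_{n\geq2}F_n(\phi,\ldots,\phi) $$
converges in $L^2_x$. Summing the recursion shows that $G:=F(\phi)-\phi^2$ satisfies
$$ G=\tfrac13\partial_xD^{-1}(\phi^3)+Q\big(\phi,\tfrac14\phi^3-G\big), $$
that is, $(D+\phi)G=\frac13(\phi^3)_x+\frac14\phi^4$. When $\sup_t\|\phi(t)\|_2<1$, Lemma \ref{identity} thus becomes
\begin{equation}\label{conjugate}
\LL u-u^2=(D+\phi)\big(\LL\phi-F(\phi)\big).
\end{equation}

This tells us how to construct $u[f]$. We first solve $M(g)=f$, which by \eqref{MQ} is the equation
\begin{equation}\label{g-eq}
g=D^{-1}f-\tfrac12Q(g,g).
\end{equation}
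We then solve $\LL\phi=F(\phi)$, $\phi(0)=g$, in the integral form
\begin{equation}\label{phi-eq}
\phi=e^{it\partial_{xx}}g+\sum_{n\geq2}IF_n(\phi,\ldots,\phi),
\end{equation}
where
$$ Iw(t):=-i\int_0^te^{i(t-t')\partial_{xx}}w(t')\,dt'. $$
Finally we set $u[f]:=M(\phi)$.

\section{Abstract well-posedness and persistence of regularity}\label{abstract-sec}

Both \eqref{g-eq} and \eqref{phi-eq} have the form
\begin{equation}\label{abstract}
v=a+\sum_{n\geq2}N_n(v,\ldots,v),
\end{equation}
where $N_n$ is $n$-linear. We record the usual contraction argument with explicit constants.

\begin{lemma}[Contraction]\label{contract}
Let $X$ be a Banach space, let $K\geq1$, and suppose that each $N_n:X^n\to X$ has norm at most $K$. If $\|a\|_X<\frac1{24K}$, then \eqref{abstract} has exactly one solution $v=v[a]$ with $\|v\|_X\leq\frac1{12K}$. Moreover $v[0]=0$, and $a\mapsto v[a]$ has Lipschitz constant at most $2$.
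\end{lemma}

\begin{proof}
Let $\rho:=\frac1{12K}\leq\frac12$. The sum in \eqref{abstract} vanishes at $v=0$, and on the closed ball of radius $\rho$ its Lipschitz constant is at most
$$ K\sum_{n\geq2}n\rho^{n-1}\leq K\rho\sum_{n\geq2}n2^{2-n}=6K\rho=\tfrac12. $$
Since $\|a\|_X<\rho/2$, the right-hand side of \eqref{abstract} is a contraction of this ball. The fixed points obey $\|v[a]-v[b]\|_X\leq\|a-b\|_X+\frac12\|v[a]-v[b]\|_X$.
\end{proof}

Higher regularity requires no new estimates, because all our operators commute with translations. The principle that a symmetry propagates regularity goes back at least to Ebin and Marsden \cite{em}; see also \cite{bruveris}. We implement it with the classical difference norms for fractional Sobolev spaces.

\begin{definition}
A \emph{translation space} is a Banach space $X$ with a strongly continuous group $(\tau_h)_{h\in\R}$ of linear isometries. A multilinear map $N$ between translation spaces is \emph{invariant} if $\tau_hN(v_1,\ldots,v_n)=N(\tau_hv_1,\ldots,\tau_hv_n)$ for all $h$.
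\end{definition}

Fix $0<\alpha<1$ and $\eps>0$. For a translation space $X$, put
$$ [v]_X:=\Big(\int_\R\|\tau_hv-v\|_X^2\,\frac{dh}{|h|^{1+2\alpha}}\Big)^{1/2},\qquad
\|v\|_{X_1}:=\|v\|_X+\eps[v]_X, $$
and let $X_1$ consist of the $v\in X$ for which this norm is finite. Then $X_1$ is again a translation space: it is complete by Fatou's lemma, and the group is strongly continuous on it by dominated convergence. We may therefore define $X_{k+1}:=(X_k)_1$ for $k\geq1$.

By induction on $k$, different values of $\eps$ give equivalent norms on the same space $X_k$, and these norms increase with $\eps$. It follows that
\begin{equation}\label{eps-limit}
\|v\|_{X_k}\downarrow\|v\|_X\quad\hbox{as }\eps\downarrow0,\hbox{ for each }v\in X_k.
\end{equation}

\begin{lemma}[Lifting]\label{lift}
An invariant $n$-linear map $N:X^n\to Y$ of norm at most $K$, with $n\geq1$, maps $(X_k)^n$ to $Y_k$ with norm at most $K$.
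\end{lemma}

\begin{proof}
By iteration we may take $k=1$. Invariance gives
$$ (\tau_h-1)N(v_1,\ldots,v_n)=\sum_{j=1}^nN(v_1,\ldots,v_{j-1},(\tau_h-1)v_j,\tau_hv_{j+1},\ldots,\tau_hv_n). $$
Hence $\|N(v_1,\ldots,v_n)\|_{Y_1}$ is at most
\[ K\prod_j\|v_j\|_X+K\eps\sum_j[v_j]_X\prod_{l\neq j}\|v_l\|_X\leq K\prod_j\big(\|v_j\|_X+\eps[v_j]_X\big).\qedhere \]
\end{proof}

\begin{proposition}[Persistence of regularity]\label{persist}
In Lemma \ref{contract}, suppose also that $X$ is a translation space and that the $N_n$ are invariant. Then for every $k$ the map $a\mapsto v[a]$ is locally Lipschitz from $\{a\in X_k:\|a\|_X<\frac1{24K}\}$, with the $X_k$ norm, to $X_k$.
\end{proposition}

\begin{proof}
Given $a$ in this set, use \eqref{eps-limit} to choose $\eps$ with $\|a\|_{X_k}<\frac1{24K}$. By Lemma \ref{lift}, we can apply Lemma \ref{contract} in $X_k$ with the same $K$. This gives a Lipschitz solution map on an $X_k$-neighborhood of $a$. Its values solve \eqref{abstract} and satisfy $\|v\|_X\leq\|v\|_{X_k}\leq\frac1{12K}$, so by uniqueness in $X$ it coincides with $v[\cdot]$.
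\end{proof}

\section{Iteration in a Strichartz space}\label{lwp-sec}

Assume \eqref{small}. Let $C_0(\R)$ be the space of continuous functions vanishing at infinity, and set
$$ S:=C^0_tL^2_x\cap L^4([0,T];C_0(\R)),\qquad
\|\phi\|_S:=\max\big(\|\phi\|_{L^\infty_tL^2_x},\|\phi\|_{L^4_tL^\infty_x}\big). $$
Translation in $x$ makes $L^2_x$ and $S$ into translation spaces.\footnote{We use $C_0(\R)$ rather than $L^\infty(\R)$ only so that translations are strongly continuous.} By \eqref{strichartz}, unitarity of $e^{it\partial_{xx}}$ and Minkowski's inequality,
\begin{equation}\label{linear}
\|e^{it\partial_{xx}}g\|_S\leq A\|g\|_2,\qquad\|Iw\|_S\leq A\|w\|_{L^1_tL^2_x}.
\end{equation}
(These functions lie in $C^0_tH^1_x\subset S$ when $g\in H^1_x$ and $w\in L^1_tH^1_x$, and hence lie in $S$ in general by density.) From \eqref{Fn} and H\"older's inequality in time, we have for $0\leq t\leq T$ and $n\geq2$
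\begin{equation}\label{nonlinear}
\|F_n(\phi_1,\ldots,\phi_n)\|_{L^1([0,t];L^2_x)}\leq\max(t^{3/4},t^{1/2})\prod_{j=1}^n\|\phi_j\|_S.
\end{equation}

\begin{proof}[Proof of Theorem \ref{lwp}]
\emph{Construction of the map.} Let $f\in B_r$. Then $\|D^{-1}f\|_2<r\leq\frac1{48}$. By \eqref{Q}, Lemma \ref{contract} applies to \eqref{g-eq} with $X=L^2_x$ and $K=1$. It gives $g$ with $M(g)=f$ and $\|g\|_2<2r$.

By \eqref{linear} and \eqref{nonlinear}, each map $IF_n:S^n\to S$ has norm at most $K:=AT^{3/4}=Ar_0/r$. The choice of $r_0$ ensures that
$$ \|e^{it\partial_{xx}}g\|_S<2Ar=\frac1{24K}. $$
So Lemma \ref{contract} with $X=S$ gives a solution $\phi$ of \eqref{phi-eq} with $\|\phi\|_S\leq\frac1{12}$. Set $u[f]:=M(\phi)$. Then $u[f](0)=M(g)=f$. Each step of the chain
\begin{equation}\label{chain}
f\ \mapsto\ g\ \mapsto\ e^{it\partial_{xx}}g\ \mapsto\ \phi\ \mapsto\ M(\phi)
\end{equation}
is Lipschitz, so $u[\cdot]$ is Lipschitz from $B_r$ to $C^0_tH^{-1}_x$.

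\emph{Proof of} (i). Let $s>-1$, and write $s+1=k\alpha$ with $k$ a positive integer and $0<\alpha<1$. We have
$$ \int_\R|e^{ih\xi}-1|^2\,\frac{dh}{|h|^{1+2\alpha}}=c_\alpha|\xi|^{2\alpha},\qquad 0<c_\alpha<\infty. $$
By Plancherel's theorem, $(H^\sigma_x)_1=H^{\sigma+\alpha}_x$ for every $\sigma$, and thus $(L^2_x)_k=H^{s+1}_x$, with equivalent norms.

The operator $Q$, the free evolution, and the evaluation maps $\phi\mapsto\phi(t)$ from $S$ to $L^2_x$ are invariant. Lemma \ref{lift} therefore gives
\begin{align*}
\|Q(g_1,g_2)\|_{H^{s+1}_x}&\leq C\|g_1\|_{H^{s+1}_x}\|g_2\|_{H^{s+1}_x},\\
\|e^{it\partial_{xx}}g\|_{S_k}&\leq C\|g\|_{H^{s+1}_x},\\
\sup_t\|\phi(t)\|_{H^{s+1}_x}&\leq C\|\phi\|_{S_k},
\end{align*}
with $C$ depending on $k,\alpha,\eps$. The first bound and \eqref{MQ} show that $M:H^{s+1}_x\to H^s_x$ is Lipschitz on bounded sets. The third shows that $S_k$ embeds in $C^0_tH^{s+1}_x$. Indeed, the spatial mollifications of any $\phi\in S_k$ lie in $C^0_tH^{s+1}_x$, and they converge to $\phi$ in $S_k$ because translations are strongly continuous there.

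The maps $IF_n$ are also invariant, so Proposition \ref{persist} applies to both \eqref{g-eq} and \eqref{phi-eq}. Hence the four steps of \eqref{chain} are locally Lipschitz for the norms
$$ H^s_x\ \to\ H^{s+1}_x\ \to\ S_k\ \to\ S_k\ \to\ C^0_tH^s_x. $$

\emph{Proof of} (ii). Let $f\in B_r\cap H^3_x$. We have just shown that $\phi\in C^0_tH^4_x$. Since $\|\phi(t)\|_2\leq\frac1{12}$, the bounds \eqref{Fn} show that the series for $F(\phi)$ converges in $C^0_tL^2_x$. Differentiating \eqref{phi-eq} gives $i\phi_t=-\phi_{xx}+F(\phi)$, so $\phi\in C^1_tL^2_x$. Lemma \ref{identity} and \eqref{conjugate} now show that $u:=u[f]\in C^0_tH^3_x$ satisfies $\LL u=u^2$. Finally, $u_t=i(u_{xx}-u^2)\in C^0_tH^1_x$.
\end{proof}

\section{High-to-low interactions}\label{ill-sec}

As in \cite{bt}, ill-posedness is caused by two waves of frequencies $\pm N$ whose product has low frequency. In our variables this product appears directly in the term $\frac12\phi^2$ of \eqref{miura}. It is present at time zero and disappears as soon as the two waves separate.

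\begin{proof}[Proof of Theorem \ref{ill}]
We assume \eqref{small}, and find the $f_N$ inside any prescribed $H^{-1}_x$-neighborhood of $f$. This also covers $r>r_0$, since the rescaling of Section \ref{reduce-sec} maps $B_r$ onto an open subset of $B_{r_0}$.

Let $\chi\in C^\infty_c(\R)$ be real and non-zero, with $\delta:=\|\chi\|_2\leq\frac1{48}$ so small that the closed $H^{-1}_x$-ball of radius $3\delta$ about $f$ lies in $B_r$ and in the prescribed neighborhood. By \eqref{Q} we have $f-\chi^2\in B_r$, so $f-\chi^2=M(g)$ for some $g$ with $\|g\|_2<2r\leq\frac1{24}$. Define
$$ g_N:=g+2\chi\cos Nx,\qquad f_N:=M(g_N). $$
Expanding the square, we find
\begin{equation}\label{difference}
f_N-f=2D(\chi\cos Nx)+2g\chi\cos Nx+\chi^2\cos2Nx.
\end{equation}
By \eqref{Q} this has $H^{-1}_x$ norm at most $3\delta$, so $f_N\in B_r$. Since $\|g_N\|_2\leq\frac1{12}$, uniqueness in Lemma \ref{contract} shows that $g_N$ is the function that \eqref{chain} assigns to $f_N$. Thus $u[f_N]=M(\phi_N)$, where $\phi_N$ solves \eqref{phi-eq} with data $g_N$ and $\|\phi_N\|_S\leq\frac1{12}$.

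The first term of \eqref{difference} tends to zero in $H^s_x$, because $s+1<0$ and
$$ \|D(\chi e^{\pm iNx})\|_{H^s_x}^2=\int_\R\langle\xi\pm N\rangle^{2(s+1)}|\hat\chi(\xi)|^2\,d\xi. $$
The other two tend to zero in $H^{-1}_x$. Indeed, for any $w\in L^1_x$,
$$ \|we^{\pm iNx}\|_{H^{-1}_x}^2=\int_\R\langle\xi\rangle^{-2}|\hat w(\xi\mp N)|^2\,d\xi\to0 $$
by the Riemann--Lebesgue lemma and dominated convergence. Hence $f_N\to f$ in $H^s_x$.

Now let $t_N:=N^{-1/2}$. By \eqref{phi-eq} and \eqref{nonlinear},
$$ \|\phi_N(t_N)-e^{it_N\partial_{xx}}g_N\|_2\leq t_N^{1/2}\sum_{n\geq2}12^{-n}\to0. $$
We combine this with the Galilean identity
$$ e^{it\partial_{xx}}(\chi e^{\pm iNx})(x)=e^{\pm iNx-iN^2t}(e^{it\partial_{xx}}\chi)(x\mp2Nt) $$
and the strong continuity of $e^{it\partial_{xx}}$ on $L^2_x$. The result is
$$ \phi_N(t_N)=g+\sum_\pm e^{\pm iNx-iN^2t_N}\chi(x\mp2N^{1/2})+o(1)\quad\hbox{in }L^2_x. $$
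The two translates of $\chi$ leave every compact set, so $\phi_N(t_N)\to g$ in $L^2_{\rm loc}$. By \eqref{miura}, it follows that $u[f_N](t_N)\to M(g)=f-\chi^2$ in distributions. On the other hand, $u[f](t_N)\to f$ in $H^{-1}_x$. Testing the difference against $\chi^2$ gives
$$ \liminf_{N\to\infty}\|u[f_N](t_N)-u[f](t_N)\|_{H^{s'}_x}\geq\frac{\|\chi^2\|_2^2}{\|\chi^2\|_{H^{-s'}_x}}>0. $$
Since $t_N\to0$, the theorem follows.
\end{proof}

\section{The time of existence}\label{life-sec}

This section is not needed for the two theorems. It justifies the comment on $T$ made in the introduction.

\begin{proposition}
There is an absolute constant $C$ such that, for every $r>0$, some $f\in B_r\cap H^3_x$ has no solution in $C^0_tH^3_x\cap C^1_tH^1_x$ on the time interval $[0,Cr^{-4}]$.
\end{proposition}

\begin{proof}
We complexify a rational solution of $u_t=u_{xx}-u^2$ of the type found by Nikitin and Barannyk \cite[Section 7]{nb}. Put $a:=24+12\sqrt6$, $b:=30+10\sqrt6$, and
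$$ z:=x+i,\qquad P:=z^2+ibt,\qquad U:=\frac aP+\frac{24z^2}{P^2}. $$
Direct differentiation gives
$$ \LL U-U^2=\frac{ab-a^2-2a+48}{P^2}+\frac{(48b-40a-480)z^2}{P^3}=0. $$
For $t\geq0$, the function $P=x^2-1+i(2x+bt)$ vanishes only at $(t,x)=(2/b,-1)$. Thus $U$ lies in $C^0_tH^3_x\cap C^1_tH^1_x$ on compact subintervals of $[0,2/b)$, while $|U(t,-1)|\to\infty$ as $t\to2/b$.

We have $U(0)=p_x$, where $p:=-(a+24)/(x+i)\in L^2_x$. So for $\mu>0$ the solution $\mu^2U(\mu^2t,\mu x)$ has initial data of $H^{-1}_x$ norm at most $\mu^{1/2}\|p\|_2$, and it becomes unbounded at time $2/(b\mu^2)$. Take $\mu^{1/2}:=r/(2\|p\|_2)$ and use the uniqueness of classical solutions.
\end{proof}

\end{document}
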